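\documentclass[a4paper,11pt]{amsart}
\usepackage{fullpage,amssymb,amsthm,amsmath}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Aa}{\mathbf{A}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Ff}{\mathbf{F}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Small primes in definable subsets of finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a subset of $\Ff_p$ of positive density, defined by a
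fixed formula of the language of rings with arbitrary parameters,
contains at least $7/10$ of its expected share of the primes up to
$p^{2/3}$. Its least prime is at most $p^{2/3-c}$, where $c>0$ depends
only on the formula. The known general estimates for trace functions
over primes require length $p^{3/4+\eps}$. The result applies to
Legendre symbols of polynomials, to factorization types and, in a
weighted form, to the angles of Kloosterman sums and elliptic curves.
\end{abstract}

\maketitle

\section{Introduction}

Many questions of analytic number theory ask how soon an algebraic
condition modulo a prime $p$ is met by an integer, or by a prime. They
lead to the sums
$$
\sum_{n\leq X}K(n),\qquad \sum_{\ell\leq X}K(\ell),
$$
where $\ell$ runs over primes, $K$ is a function of algebraic origin on
$\Ff_p$, and $X$ is as small a power of $p$ as one can manage.

A very large supply of conditions comes from first-order formulas.
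Chatzidakis, van den Dries and Macintyre~\cite{cdm} counted the points
of the sets that they define. Kowalski~\cite{kow} bounded exponential
sums over these sets, with applications to analytic number theory in
view. It follows from his bound that definable sets are equidistributed
in intervals of length $p^{1/2+\eps}$; see also~\cite{kr}.

Primes are harder. After work of Fouvry and Michel~\cite{fm}, it was
shown by Fouvry, Kowalski and Michel~\cite{fkm} that the second sum has
cancellation for $X\geq p^{3/4+\eps}$, for every trace function outside
a small explicit class. Shorter sums can be treated for some special
functions: Karatsuba~\cite{kar} reached $p^{1/2+\eps}$ for
$\chi(\ell+a)$ with $a\neq 0$. For a general definable set we know of no
earlier result below $3/4$, even on the existence of a single prime.
The following is a sample of what we prove. The general statements are
in Section~\ref{sec-statement}.

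\begin{theorem}\label{th-main}
Let $\varphi(x,y)$ be a formula of the language of rings, with one
variable $x$ and a tuple $y$ of parameters. There are constants $C,c>0$,
depending only on $\varphi$, with the following property. Let $p$ be
prime, let $y$ be a tuple in $\Ff_p$, and suppose that
$D=\varphi(\Ff_p,y)$ has at least $C$ elements. Then
$$
|\{\ell\leq X\,\mid\,\ell \bmod p\in D\}|\geq
\frac{7}{10}\,\frac{|D|}{p}\,\pi(X)
\qquad\text{for }p^{2/3}\leq X<p,
$$
and $D$ contains the class of a prime $\ell\leq p^{2/3-c}$.
\end{theorem}

The proof feeds bilinear estimates into a lower bound sieve, in the
manner of~\cite{dfi} and~\cite{harman}. The decisive estimate concerns
sums of $K(mn)$ over $m\leq M$, $n\leq N$, with no coefficient attached
to $n$, in the range $MN^2>p^{1+\eps}$. This range was reached by
Kowalski, Michel and Sawin~\cite{kms} for generalized Kloosterman sums,
and by Fouvry, Kowalski, Michel and Sawin~\cite{fkms} under a hypothesis
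on the monodromy group. We follow their scheme, which combines the
``shift by $ab$'' of Vinogradov, Karatsuba and
Friedlander--Iwaniec~\cite{fi} with a moment argument of Xu~\cite{xu}.
A definable set can involve any finite group, so we cannot assume
anything about monodromy. We use instead a dimension count which needs
only two singular points (Lemma~\ref{lm-degenerate}).

Two things are not achieved. We do not obtain an asymptotic formula for
primes below $p^{3/4}$. Nor do we obtain equidistribution in intervals
shorter than $p^{1/2}$, the problem behind the last section
of~\cite{kow}; see~\cite{chu} for its status, and~\cite{cochrane} for
recent progress on a related question.

\medskip
\textbf{Notation.} The letters $p$ and $\ell$ denote primes, and $p$ is
always large in terms of the fixed data. Functions on $\Ff_p$ are viewed
as functions on $\Zz$. We write $P^-(n)$ and $P^+(n)$ for the least and
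greatest prime factors of $n$, with $P^-(1)=\infty$ and $P^+(1)=1$, and
$\omega(n)$ for the number of distinct prime factors. For a field $k$,
$\Aff(k)$ is the group of maps $x\mapsto u+vx$ with $u\in k$,
$v\in k^{\times}$.

\section{Definable sets and trace functions}

Formulas are built from polynomial equations with integer coefficients
by means of $\neg$, $\wedge$, $\vee$ and quantifiers over elements of
the field. The set of $x\in\Ff_p$ for which $\varphi(x,y)$ holds is
denoted $\varphi(\Ff_p,y)$. From logic we need the theorem of
Kiefe~\cite{kiefe}: in all sufficiently large finite fields,
$\varphi(x,y)$ is equivalent to a fixed Boolean combination of formulas
\begin{equation}\label{eq-kiefe}
\exists t\ \ h_i(x,y,t)=0,
\end{equation}
where the $h_i$ are polynomials with integer coefficients.

Fix a prime $\lambda\neq p$ and identify $\overline{\Qq}_{\lambda}$ with
$\mathbf{C}$. By a \emph{sheaf} we mean a lisse
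$\overline{\Qq}_{\lambda}$-sheaf $\sF$ on an open set $\Aa^1-S$ of the
affine line over $\Ff_p$, which is pure of weight $0$, geometrically
irreducible, and ramified at every point of the finite set
$S\subset\overline{\Ff}_p$. Its \emph{conductor} is the sum of its rank,
of $|S|$ and of all its Swan conductors. For a finite extension $k$ of
$\Ff_p$, its trace function on $k$, extended by $0$ on $S$, is denoted
$K(x;k)$, or simply $K(x)$. It is bounded by the rank, and
$\overline{K}$ is the trace function of the dual sheaf.

We call $\sF$ and $K$ \emph{admissible} in the following three cases:
\begin{itemize}
\item[(A)] $|S|\geq 2$;
\item[(B)] $\sF=\Sym^r\mathcal{K}l$ with $r\geq 1$, where $\mathcal{K}l$
is the Kloosterman sheaf of rank $2$, normalized to have weight $0$;
\item[(C)] $\sF$ is a Kummer sheaf with $K(x)=\chi(x-a)$, where
$a\in\Ff_p$ and $\chi$ is a non-trivial multiplicative character.
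\end{itemize}

\section{Primes in definable sets}\label{sec-statement}

Put $J_1(u)=1$ for $u\geq 1$. For $k\geq 2$, put $J_k(u)=0$ if $u\leq k$
and
$$
J_k(u)=\int_{k-1}^{u-1}J_{k-1}(t)\frac{dt}{t}\qquad\text{if }u\geq k,
$$
so that $J_2(u)=\log(u-1)$ for $u\geq 2$. It is a classical consequence
of the prime number theorem that, for fixed $u>1$, the number of
$n\leq X$ which are products of exactly $k$ primes, all $\geq X^{1/u}$,
is
\begin{equation}\label{eq-buchstab}
(J_k(u)+o(1))\pi(X).
\end{equation}
For $3/5<\theta\leq 3/4$, define the continuous functions
$$
L(\theta)=\sum_{k\geq 3}(k-1)J_k\Bigl(\frac{2\theta}{2\theta-1}\Bigr),
\qquad
E(\theta)=\max\Bigl(0,\log\frac{1-\theta}{2\theta-1}\Bigr),
$$
$$
\Phi(\theta,\mu)=\mu(1-L(\theta))-(1-\mu)E(\theta).
$$
We have $E(\theta)=0$ for $\theta\geq 2/3$, $L(3/4)=0$, and
\begin{equation}\label{eq-numerical}
L(2/3)=2\int_2^3\frac{\log(t-1)}{t}\,dt=0.294\ldots
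\end{equation}

\begin{theorem}\label{th-definable}
Let $\varphi(x,y)$ be a formula, let $3/5<\theta\leq 3/4$ and $\eps>0$.
Let $p$ be large enough in terms of $\varphi$, $\theta$ and $\eps$. For
every $D=\varphi(\Ff_p,y)$ and $p^{\theta}\leq X<p$, we have
$$
|\{\ell\leq X\,\mid\,\ell\bmod p\in D\}|\geq
\bigl(\Phi(\theta,|D|/p)-\eps\bigr)\pi(X).
$$
\end{theorem}

Passing to the complement gives an upper bound, and the two bounds meet
at $\theta=3/4$. We derive Theorem~\ref{th-definable} from a statement
about weights.

\begin{theorem}\label{th-weights}
Let $B\geq 1$, $3/5<\theta\leq 3/4$ and $\eps>0$, and let $p$ be large
enough in terms of these. Let $W:\Ff_p\to[0,1]$ be a function which,
outside at most $B$ points, has the form
\begin{equation}\label{eq-weight}
W(x)=\mu+\sum_{i}c_iK_i(x).
\end{equation}
Here $0\leq\mu\leq 1$, there are at most $B$ terms, $|c_i|\leq B$, and
each $K_i$ is admissible with conductor at most $B$. Then
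$$
\sum_{\ell\leq X}W(\ell)\geq(\Phi(\theta,\mu)-\eps)\pi(X)
\qquad\text{for }p^{\theta}\leq X<p.
$$
\end{theorem}

\begin{remark}
The set of squares is definable, so some information on zeros of
Dirichlet $L$-functions must enter. We use the recent
theorem~\cite{qrh} that these functions do not vanish for
$\operatorname{Re}(s)>7/8$. By the explicit formula, it gives
\begin{equation}\label{eq-qrh}
\sum_{\ell\leq t}\chi(\ell)\ll t^{9/10}(\log p)^2\qquad(1\leq t\leq p)
\end{equation}
for non-trivial $\chi$ modulo $p$. This is used only when some $K_i$ is
exactly a character $\chi(x)$.
\end{remark}

\section{Examples}

\begin{example}
Let $f\in\Ff_p[x]$ be squarefree, non-constant and of bounded degree.
For large $p$, the Legendre symbol of $f(\ell)$ takes each of the values
$\pm1$ for at least $35\%$ of the primes $\ell\leq p^{2/3}$.

It also takes each value for at least $6\%$ of the primes
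$\ell\leq p^{0.64}$. Indeed, at $\theta=0.64$ we have
$2\theta/(2\theta-1)=32/7$, with $J_3(32/7)<0.3$ and $J_4(32/7)<0.006$.
So $L(\theta)<0.62$, while $E(\theta)=\log(9/7)<0.252$.
\end{example}

\begin{example}
Fix $d\geq 2$. The set of $x$ such that $T^d+T+x$ is irreducible over
$\Ff_p$ is definable, and its density tends to $1/d$. For every large
$p$ there are therefore $\gg\pi(p^{2/3})$ primes $\ell\leq p^{2/3}$ for
which $T^d+T+\ell$ is irreducible modulo $p$.
\end{example}

\begin{example}
Let $2\sqrt{p}\cos\vartheta_x$, with $0\leq\vartheta_x\leq\pi$, be
either the Kloosterman sum $S(1,x;p)$ or the trace of Frobenius of the
elliptic curve $v^2=u(u-1)(u-x)$ over $\Ff_p$. Up to sign, the functions
$\sin((r+1)\vartheta_x)/\sin\vartheta_x$ with $r\geq1$ are admissible, of
type (B) in the first case and of type (A) in the second.

Let $I\subset[0,\pi]$ be an interval with Sato--Tate measure $\mu>0$.
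Choose a continuous function with values in $[0,1]$, supported in $I$,
with mean close to $\mu$. Approximate it uniformly by a polynomial in
$\cos\vartheta$ with values in $[0,1]$. Theorem~\ref{th-weights} then
shows that, for large $p$, we have $\vartheta_{\ell}\in I$ for at least
$0.7\mu\,\pi(p^{2/3})$ primes $\ell\leq p^{2/3}$.
\end{example}

\section{Geometric decomposition and complete sums}

We first put definable sets in the form~(\ref{eq-weight}). The argument
is the standard one behind Galois stratification.

\begin{proposition}\label{pr-decomp}
For every formula $\varphi(x,y)$ there is $B$ such that, for all large
$p$ and all $y$, the characteristic function of $D=\varphi(\Ff_p,y)$
satisfies the hypotheses of Theorem~\ref{th-weights}. Moreover
$|D|=\mu p+O(\sqrt p)$, and either $\mu\geq 1/B$ or $|D|\leq B$.
\end{proposition}

\begin{proof}
Fix $p$ and $y$. Among the polynomials $h_i(x,y,t)\in\Ff_p[x,t]$
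of~(\ref{eq-kiefe}), discard those which are zero, and take the
splitting field over $\Ff_p(x)$ of the others. Its degree is bounded.
For large $p$ it is therefore Galois and tamely ramified. Let $G$ be its
Galois group and $G_0$ the geometric Galois group.

Remove the zeros of the leading coefficients, and of the discriminant of
the squarefree part of the product; their number is bounded. The
extension is unramified at the remaining points. At such a point
$x\in\Ff_p$, the polynomial $h_i(x,y,t)$ has a root in $\Ff_p$ if and
only if the Frobenius class $\Fr_x$ fixes a root of $h_i$. Hence $x\in D$
if and only if $\Fr_x\in\mathcal{C}$, for some conjugacy-invariant
$\mathcal{C}\subset G$. All the $\Fr_x$ lie in one coset $G_1$ of $G_0$,
which generates the cyclic group $G/G_0$.

Expand $1_{\mathcal{C}}=\sum c_{\sigma}\Tr\sigma$ in irreducible
characters of $G$, so that $|c_{\sigma}|\leq 1$. Since $G/G_0$ is
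cyclic, $\sigma|_{G_0}$ is multiplicity-free, and an element of $G_1$
permutes its constituents transitively. So $\Tr\sigma$ vanishes on $G_1$
if $\sigma|_{G_0}$ is reducible. If $\sigma|_{G_0}$ is trivial, then
$\Tr\sigma$ is constant on $G_1$.

Any other $\sigma$ has mean zero on $G_1$, and $\Tr\sigma(\Fr_x)$ is the
trace function of a tame, geometrically non-trivial sheaf of bounded
conductor. Its set $S$ is non-empty, because the affine line has no
non-trivial tame covering. If $|S|\geq 2$, the sheaf is of type (A). If
$S=\{a\}$, then $a\in\Ff_p$. The tame geometric fundamental group of
$\Aa^1-\{a\}$ is abelian, so $\sigma$ has degree $1$, and
$\sigma(\Fr_x)$ is a root of unity times $\chi(x-a)$ with $\chi$
non-trivial. This is type (C).

We obtain~(\ref{eq-weight}) with $\mu=|\mathcal{C}\cap G_1|/|G_0|$. The
last assertions follow from this formula and from Weil's bound.
\end{proof}

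Now let $K$ be admissible and let $k$ be an extension of $\Ff_p$ with
$q$ elements. We say that a tuple $(g_1,\ldots,g_n)\in\Aff(k)^n$ is
\emph{degenerate}
\begin{itemize}
\item in cases (A) and (C), if for every $i$, each point of
$g_i^{-1}(S)$ lies in $g_{i'}^{-1}(S)$ for some $i'\neq i$;
\item in case (B), if every $g_i$ equals $g_{i'}$ for some $i'\neq i$.
\end{itemize}
In the rest of this section, implied constants depend only on the
conductor and on $n$ or $j$.

\begin{lemma}\label{lm-products}
Let each $K_i$ be $K$ or $\overline{K}$. If $(g_1,\ldots,g_n)$ is not
degenerate, then
$$
\sum_{x\in k}\prod_{i\leq n}K_i(g_ix;k)\ll q^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\sF_i$ be the pull-back by $g_i$ of $\sF$ or of its dual. By the
trace formula, the Grothendieck--Ogg--Shafarevich formula and Deligne's
theorem~\cite{weil2}, it suffices to show that $\bigotimes\sF_i$ has no
geometric co-invariants.

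In cases (A) and (C), we may assume that $\sF_1$ is ramified at a point
where the other $\sF_i$ are lisse. Non-zero co-invariants would give a
non-zero geometric morphism from $\sF_1$ to the dual of
$\bigotimes_{i>1}\sF_i$. It would be injective, since $\sF_1$ is
irreducible, and $\sF_1$ would be unramified at that point.

In case (B), the direct sum of the pull-backs of $\mathcal{K}l$ by
distinct affine maps has the full product of the groups $\SL_2$ as its
geometric monodromy group~\cite{products}. If $g_1$ occurs only once,
the corresponding factor acts by a multiple of $\Sym^r$, and so has no
co-invariants.
\end{proof}

\begin{lemma}\label{lm-degenerate}
In cases \emph{(A)} and \emph{(B)}, there are $O(q^{2j})$ degenerate
tuples in $\Aff(k)^{2j}$.
\end{lemma}

\begin{proof}
In case (B), a degenerate tuple has at most $j$ distinct entries.

In case (A), write $g_i^{-1}(x)=s_ix+t_i$, and consider the linear forms
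$f_{i,a}=as_i+t_i$ for $a\in S$. For each pair $(i,a)$, a degenerate
tuple satisfies an equation $f_{i,a}=f_{i',a'}$ with $i'\neq i$. There
are $O(1)$ such systems of equations. Let
$\Lambda\subset\overline{\Ff}_p^{\,4j}$ be the solution space of one of
them. It has at most $q^{\dim\Lambda}$ points with coordinates in $k$.

Since $|S|\geq 2$, the restrictions of the $f_{i,a}$ span the dual of
$\Lambda$. Choose a basis among them, and say that a basis element
belongs to $i$ if it equals $f_{i,a}|_{\Lambda}$ for some $a$. By the
equations, each basis element belongs to at least two indices. At most
two basis elements belong to a given index $i$, since they lie in the
span of $s_i$ and $t_i$. There are $2j$ indices, so
$\dim\Lambda\leq 2j$.
\end{proof}

We use the following stratification theorem~\cite[\S 2]{fkms}, which
rests on the ideas of~\cite{xu} and on the notion of complexity
of~\cite{qst}.

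\begin{theorem}[Fouvry, Kowalski, Michel, Sawin]\label{th-strat}
Let $\mathcal{M}$ be a complex on $\Aa^d$ over $\Ff_p$, mixed with
integral weights, and let $t(\cdot\,;k)$ be its trace functions. Suppose
that, for some positive integers $j$ and $e$,
$$
\sum_{b\in k^d}|t(b;k)|^{2j}\ll|k|^{e}
$$
as $k$ runs over the finite extensions of $\Ff_p$. Then for every
integer $w$ there is a closed subset $V_w\subset\Aa^d$, of dimension at
most $e-jw$, such that $t(b;\Ff_p)\ll p^{(w-1)/2}$ for
$b\in\Ff_p^d$ outside $V_w$. This last implied constant, and the number
and degrees of the components of $V_w$, are bounded in terms of $d$ and
the complexity of $\mathcal{M}$.
\end{theorem}

\begin{proposition}\label{pr-complete}
Let $K$ be of type \emph{(A)} or \emph{(B)}. For integers $j\geq 1$ and
$1\leq H<p$, we have
$$
\sum_{u\in\Ff_p}\sum_{v\in\Ff_p^{\times}}
\Bigl|\sum_{1\leq b\leq H}K(u+vb)\Bigr|^{4j}\ll pH^{4j}+p^2H^{3j}.
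$$
\end{proposition}

\begin{proof}
For $b\in k^{4j}$, put
$$
t(b;k)=\sum_{g\in\Aff(k)}\ \prod_{i\leq 2j}K(gb_i;k)
\overline{K(gb_{i+2j};k)}.
$$
This is the trace function of a complex obtained from $\sF$ and its dual
by extension by zero, pull-backs, tensor products and a direct image
with compact support. The complex is mixed with integral weights
by~\cite{weil2}, and its complexity is bounded in terms of $j$ and the
conductor by~\cite{qst}. Exchanging the order of summation and using
Lemmas~\ref{lm-products} and~\ref{lm-degenerate}, we find
$$
\sum_{b\in k^{4j}}|t(b;k)|^{2j}
=\sum_{g_1,\ldots,g_{2j}}\Bigl|\sum_{x\in k}\prod_{i\leq j}
K(g_ix;k)\overline{K(g_{i+j}x;k)}\Bigr|^{4j}
\ll q^{4j}q^{2j}+q^{2j}q^{4j}.
$$
Theorem~\ref{th-strat}, with $e=6j$ and $w=3$, shows that
$t(b;\Ff_p)\ll p$ outside a closed set of bounded degree and of
dimension at most $3j$. By slicing and B\'ezout's theorem, this set
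contains $O(H^{3j})$ points of $\{1,\ldots,H\}^{4j}$. At those points we
use the trivial bound $t(b;\Ff_p)\ll p^2$. The sum in the statement is
the sum of $t(b;\Ff_p)$ over this box, so the result follows.
\end{proof}

\section{Estimates for bilinear sums}

Throughout this section $K$ is admissible and $0<\delta<1/4$. The letter
$\eta$ denotes a positive number depending only on $\delta$, not always
the same. Implied constants depend on $\delta$ and the conductor.

\begin{proposition}\label{pr-type1}
If $M\geq 1$, $N\geq p^{1/4+\delta}$, $MN\leq 2p$ and
$MN^2\geq p^{1+\delta}$, then
$$
\sum_{m\leq M}\ \max_{t\leq N}\Bigl|\sum_{n\leq t}K(mn)\Bigr|
\ll MNp^{-\eta}.
$$
\end{proposition}

\begin{proof}
Note that $M<p$. In case (C) we have
$K(mn)=\chi(m)\chi(n-a\overline{m})$, and Burgess's
bound~\cite{burgess} gives the result.

In the other cases, put $\kappa=\delta/4$,
$H=\lfloor p^{\kappa}\rfloor$ and $A=\lfloor Np^{-2\kappa}\rfloor$, so
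that $1\leq A<p$. Replacing $n$ by $n+ab$, with $a\leq A$ and $b\leq H$,
changes each inner sum by $O(AH)$. We average over $a$ and $b$, and find
that the left-hand side is
\begin{equation}\label{eq-shift}
\ll\frac{1}{AH}\sum_{u\in\Ff_p}\sum_{v\in\Ff_p^{\times}}r(u,v)
\Bigl|\sum_{b\leq H}K(u+vb)\Bigr|+MNp^{-\kappa}.
\end{equation}
Here $r(u,v)$ counts the triples $m\leq M$, $n\leq N$, $a\leq A$ with
$mn\equiv u$ and $ma\equiv v$ modulo $p$.

Clearly $\sum r(u,v)\leq MNA$. The class $u$ leaves at most two values
for the integer $mn$, and $a$ is determined by $m$ and $v$. Hence
$r(u,v)\ll p^{\kappa}$ by the divisor bound.

Take $j=\lceil 2/\kappa\rceil$, so that $H^j\geq p$. By H\"older's
inequality and Proposition~\ref{pr-complete}, the first term
of~(\ref{eq-shift}) is
$$
\ll\frac{(MNA)^{1-1/(4j)}}{AH}\bigl(p^{1+\kappa}H^{4j}\bigr)^{1/(4j)}
=MN\Bigl(\frac{p^{1+\kappa}}{MNA}\Bigr)^{1/(4j)}.
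$$
This suffices, because $MNA\gg p^{1+\delta-2\kappa}=p^{1+2\kappa}$.
\end{proof}

The next estimate is Karatsuba's classical moment argument, in a maximal
form suited to the sieve.

\begin{proposition}\label{pr-type2}
Assume that $K$ is not of type \emph{(C)} with $a=0$. Let
$p^{1/2+\delta}\leq M<p$ and $p^{\delta}\leq N<p/2$. Let $(\beta_d)$ be
complex numbers of modulus at most $1$, supported on $N<d\leq 2N$, and
put
$$
T(m)=\max_{s,t}\Bigl|\sum_{d\leq s,\ P^-(d)>t}\beta_dK(md)\Bigr|.
$$
Then $\sum_{m\leq M}T(m)\ll MNp^{-\eta}$.
\end{proposition}

\begin{proof}
Let $j=\lceil1/\delta\rceil$, and let $\mathcal{N}$ be a set of integers
in $(N,2N]$. Suppose that the maps $x\mapsto d_ix$, with
$d_1,\ldots,d_{2j}\in\mathcal{N}$, form a degenerate tuple. Then for
each $i$ there is $i'\neq i$ such that $d_i/d_{i'}$ lies in a fixed
subset of $\overline{\Ff}_p^{\times}$ of bounded size. In case (B) this
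subset is $\{1\}$. In the other cases $S$ has a non-zero point, and we
take the ratios of non-zero points of $S$.

A graph on $2j$ vertices with no isolated vertex has at most $j$
components, so there are $O(|\mathcal{N}|^j)$ such tuples.
Lemma~\ref{lm-products} gives
\begin{equation}\label{eq-cell}
\sum_{m\in\Ff_p}\Bigl|\sum_{d\in\mathcal{N}}\beta_dK(md)\Bigr|^{2j}
\ll p|\mathcal{N}|^j+p^{1/2}|\mathcal{N}|^{2j}.
\end{equation}

Order the integers of $(N,2N]$ in two ways: by size, and by decreasing
$P^-(d)$. At each dyadic scale, cut each of the two lists into
consecutive blocks of that length. Call the intersection of a block of
the first list with a block of the second a cell. For each of the
$O((\log p)^2)$ pairs of scales, the cells form a partition.

The range of summation in $T(m)$ is the intersection of two initial
segments, hence a disjoint union of $O((\log p)^2)$ cells. We apply
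H\"older's inequality and sum~(\ref{eq-cell}) over all cells. Since
$N^j\geq p$, we get
$$
\sum_{m\in\Ff_p}T(m)^{2j}\ll p^{1/2}N^{2j}(\log p)^{4j}.
$$
By H\"older's inequality again,
$$
\sum_{m\leq M}T(m)\ll MN\bigl(p^{1/2}/M\bigr)^{1/(2j)}(\log p)^2.
\qedhere
$$
\end{proof}

\begin{proposition}\label{pr-rough}
Let $X<p$ and suppose that
\begin{equation}\label{eq-ranges}
p^{\delta}\leq Z\leq Xp^{-1/2-2\delta},\qquad
1\leq Y\leq\min\bigl(X^2p^{-1-2\delta},\,Xp^{-1/4-2\delta}\bigr).
\end{equation}
For any complex numbers $\alpha_m$ of modulus at most $1$, we have
$$
\sum_{m\leq Y}\alpha_m\sum_{n\leq X/m,\ P^-(n)\geq Z}K(mn)\ll
Xp^{-\eta}.
$$
\end{proposition}

\begin{proof}
Suppose first that $K(x)=\chi(x)$. The terms with $n=1$ contribute
$O(Y)$. In the others, write $n=n'\ell$ with $\ell=P^+(n)$. For fixed
$m$ and $n'$, the variable $\ell$ runs over the primes of an interval
with upper end $X/(mn')$, which is empty unless $X/(mn')\geq Z$.
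By~(\ref{eq-qrh}), the sum over $\ell$ is
$\ll X(mn')^{-1}Z^{-1/10}(\log p)^2$. Summing over $m$ and $n'$ gives
the result.

In all other cases, we detect the condition $P^-(n)\geq Z$ by the sum of
$(-1)^{\omega(d)}$ over the squarefree $d\mid n$ with $P^+(d)<Z$. Write
$n=dn'$.

Consider the terms with $d\leq p^{\delta}$. Group $m$ and $d$ into one
variable $m'=md\leq Yp^{\delta}$, whose coefficient is bounded by the
divisor function. Split into ranges $M/2<m'\leq M$ with
$1\leq M\leq Yp^{\delta}$, and put $N=2X/M$. By~(\ref{eq-ranges}),
Proposition~\ref{pr-type1} applies to each range. These terms therefore
contribute $O(Xp^{-\eta})$.

If $d>p^{\delta}$, multiply the prime factors of $d$ in decreasing order
until the product exceeds $p^{\delta}$. This gives a unique
factorization $d=d_1d_2$ with
$$
d_1/P^-(d_1)\leq p^{\delta}<d_1,\qquad P^+(d_2)<P^-(d_1).
$$
Put $\beta_{d_1}=(-1)^{\omega(d_1)}$ if $d_1$ is squarefree, satisfies
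the first of these conditions and has $P^+(d_1)<Z$. Put $\beta_{d_1}=0$
otherwise. Thus $\beta$ is supported on $p^{\delta}<d_1<Zp^{\delta}$.
The remaining terms add up to
$$
\sum_{m\leq Y}\ \sum_{d_2\text{ squarefree}}\ \sum_{n'}
\alpha_m(-1)^{\omega(d_2)}
\sum_{\substack{d_1\leq X/(md_2n')\\ P^-(d_1)>P^+(d_2)}}
\beta_{d_1}K(md_2n'\cdot d_1).
$$
Split into ranges $N<d_1\leq 2N$ with $p^{\delta}\leq N<Zp^{\delta}$,
and put $M=X/N\geq p^{1/2+\delta}$. Each range contributes at most
$\sum_{m'\leq M}\tau_3(m')T(m')$, where $\tau_3$ is the ternary divisor
function. Proposition~\ref{pr-type2} and the divisor bound finish the
proof.
\end{proof}

\section{Application: sieving for primes}

\begin{proof}[Proof of Theorem~\ref{th-weights}]
Since $\theta>3/5$, we can fix $\nu$ and $\gamma$ with
\begin{equation}\label{eq-exponents}
0<\nu<1-\frac{1}{2\theta},\qquad
\frac13<\gamma<\min\Bigl(\frac12,\,2-\frac1{\theta}\Bigr).
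\end{equation}
Put $Z=X^{\nu}$ and $Y=X^{\gamma}$. Then $Z<Y$, and there is
$\delta>0$, depending only on $\theta$, $\nu$ and $\gamma$, such
that~(\ref{eq-ranges}) holds whenever $p^{\theta}\leq X<p$. For
$n\leq X$, define the bounded function
$$
\rho(n)=
\begin{cases}
1-|\{\ell\mid n\,:\,\ell\leq Y\}|&\text{if }P^-(n)\geq Z,\\
0&\text{otherwise.}
\end{cases}
$$

Apply Proposition~\ref{pr-rough} with $\alpha_1=1$, with
$\alpha_{\ell}=-1$ for primes $Z\leq\ell\leq Y$, and with $\alpha_m=0$
otherwise. It gives $\sum_{n\leq X}\rho(n)K_i(n)\ll Xp^{-\eta}$ for
every $i$. As $X<p$, the identity~(\ref{eq-weight}) fails for at most
$B$ integers $n\leq X$. Hence
\begin{equation}\label{eq-transfer}
\sum_{n\leq X}\rho(n)W(n)=\mu\sum_{n\leq X}\rho(n)+o(\pi(X)).
\end{equation}

Let $\mathcal{E}$ be the set of $n\leq X$ which are products of two
primes $>Y$. By~(\ref{eq-buchstab}) we have
$|\mathcal{E}|=(J_2(1/\gamma)+o(1))\pi(X)$. If $\rho(n)>0$, then
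$\rho(n)=1$ and $n$ has no prime factor $\leq Y$. Since $Y^3>X$, such an
$n$ is $1$, a prime, or an element of $\mathcal{E}$. Using
$0\leq W\leq 1$, we deduce that
\begin{equation}\label{eq-minorant}
\sum_{\ell\leq X}W(\ell)\geq\sum_{n\leq X}\rho(n)W(n)-|\mathcal{E}|-1.
\end{equation}

It remains to bound the mean of $\rho$ from below. We have $\rho=1$ on
$\mathcal{E}$ and on the primes $>Y$. On all other integers with at most
two prime factors we have $\rho\geq 0$, with at most $Y^2=o(\pi(X))$
exceptions. On a product of $k\geq 3$ primes $\geq Z$ we have
$\rho\geq 1-k$. So~(\ref{eq-buchstab}) gives
$$
\sum_{n\leq X}\rho(n)\geq
\Bigl(1+J_2(1/\gamma)-\sum_{k\geq 3}(k-1)J_k(1/\nu)+o(1)\Bigr)\pi(X).
$$
Together with~(\ref{eq-transfer}) and~(\ref{eq-minorant}), this yields
$$
\frac{1}{\pi(X)}\sum_{\ell\leq X}W(\ell)\geq
\mu\Bigl(1-\sum_{k\geq 3}(k-1)J_k(1/\nu)\Bigr)
-(1-\mu)J_2(1/\gamma)+o(1),
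$$
uniformly in $W$ and $X$. As $\nu$ and $\gamma$ tend to their upper
limits in~(\ref{eq-exponents}), the main term tends to
$\Phi(\theta,\mu)$, uniformly in $\mu$. It suffices to choose them close
enough to those limits in terms of $\eps$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th-definable} and~\ref{th-main}]
Theorem~\ref{th-definable} follows from Theorem~\ref{th-weights} and
Proposition~\ref{pr-decomp}.

In Theorem~\ref{th-main}, take $C$ large. Then $|D|\geq C$ forces $p$ to
be large, and forces $\mu=|D|/p\geq 1/(2B)$, with $B$ as in
Proposition~\ref{pr-decomp}. By~(\ref{eq-numerical}) we have
$\Phi(2/3,\mu)>0.705\mu$, which gives the first assertion. By
continuity, there is $c>0$, depending only on $B$, such that
$\Phi(2/3-c,\mu)\geq 1/(4B)$ for $1/(2B)\leq\mu\leq 1$. This gives the
second.
\end{proof}

\begin{remark}
The loss $L(\theta)$ comes from products of three or more primes, all
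too large for Proposition~\ref{pr-type2}. The loss $E(\theta)$ comes
from products of two primes too close to each other in size for
Proposition~\ref{pr-type1}. There is no loss for the divisor function
$\tau$. For admissible $K$ and $p^{2/3+\eps}\leq X<p$,
Proposition~\ref{pr-type1} and the hyperbola method give
$\sum_{n\leq X}\tau(n)K(n)\ll Xp^{-\eta}$, with $\eta>0$ depending on
$\eps$.
\end{remark}

\section*{Appendix: notation index}

\begin{center}
\small
\begin{tabular}{lcl}
$D$, $\mu$ &:& A definable set and its density\\
$\sF$, $K$, $S$ &:& A sheaf, its trace function and its finite singular
points\\
$W$, $B$ &:& The weight in Theorem~\ref{th-weights} and the bound for
its data\\
$X$, $\theta$ &:& Length of the sum over primes, $p^{\theta}\leq X<p$\\
$J_k$ &:& Densities of products of $k$ large primes,
see~(\ref{eq-buchstab})\\
$L$, $E$, $\Phi$ &:& The two sieve losses and the resulting lower
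bound\\
$Y=X^{\gamma}$, $Z=X^{\nu}$ &:& Levels allowed by
Propositions~\ref{pr-type1} and~\ref{pr-type2}\\
$\rho$, $\mathcal{E}$ &:& The sieve weight, and the products of two
primes $>Y$
\end{tabular}
\end{center}

\end{document}
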